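\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}_2}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
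\newtheorem{rem}[thm]{Remark}

\title[Flexible exponents in higher dimensions]{Flexible exponents in higher dimensions:\\ geometric 4-manifolds, products and coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flexible exponent $\alpha(M)$ of a closed oriented manifold is the best exponent in the inequality $|\deg f|\le C(\lip f)^\alpha$ for self-maps $f$ of $M$. It is known for all 3-manifolds. We compute it for all geometric 4-manifolds:
\[
\begin{array}{l|c}
\text{Geometry of }M&\alpha(M)\\ \hline
\Sp^4,\ \mathbb{CP}^2,\ \Sp^2\times\Sp^2,\ \Sp^3\times\E^1,\ \Sp^2\times\E^2,\ \E^4&4\\
\Nil\times\E^1&11/3\\
\Nil^4&7/2\\
\Sol^4_{m,n},\ \Sol^4_0,\ \Sol^4_1&3\\
\Sp^2\times\hy^2,\ \hy^2\times\E^2&2\\
\hy^3\times\E^1,\ \SLt\times\E^1&1\\
\hy^4,\ \hy^2(\C),\ \hy^2\times\hy^2&0
\end{array}
\]
For Heisenberg manifolds of dimension $2m+1$ it equals $2(m+1)^2/(m+2)$.

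We also answer the four questions of Duan, Lin, Wang, Wang and Wei on higher dimensions. The flexible exponent is always additive under products. It is not invariant under finite coverings, it is not monotone under maps of non-zero degree, and it is not determined by the geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper manifolds are smooth, connected and oriented, and they are closed unless they are universal covers or a boundary is mentioned. A self-map $f$ of a Riemannian $n$-manifold $M$ multiplies volumes by at most $(\lip f)^n$, so $|\deg f|\le(\lip f)^n$. Gromov \cite{Gr1} asked how close to equality one can come. For simply connected manifolds the problem was studied by Berdnikov and Manin \cite{BM} and by Berdnikov, Guth and Manin \cite{BGM}. Duan, Lin, Wang, Wang and Wei \cite{DLWWW} introduced the following invariant.

\begin{defn}
The \emph{flexible exponent} $\alpha(M)$ is the infimum of those $\alpha\ge0$ for which there is a constant $C$ with $|\deg f|\le C(\lip f)^\alpha$ for all Lipschitz maps $f:M\to M$.
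\end{defn}

This number is a homotopy invariant. It is positive exactly when $M$ is \emph{flexible}, that is, when $M$ has a self-map with $|\deg f|>1$ \cite{DLWWW}. For simply connected $M$ it equals $\dim M$ exactly when $M$ is formal \cite{BGM}. The main theorem of \cite{DLWWW} computes it for geometric 3-manifolds, where it depends only on the geometry and takes the values $3,\frac83,2,1,0$. Lin, Sun and Wang \cite{LSW} showed that it is $2$ or $0$ for the other 3-manifolds. Here we go beyond dimension three.

\subsection{Flexibility of geometric 4-manifolds}

By Filipkiewicz's classification, eighteen 4-dimensional geometries have compact quotients, if the family $\Sol^4_{m,n}$ is counted once. This family includes $\Sol\times\E^1$. We refer to \cite{Wa2} and \cite{Hi} for these geometries, their isometry groups and their lattices.

\begin{thm}\label{main}
Let $M$ be a closed orientable geometric $4$-manifold. Then $\alpha(M)$ equals
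\begin{itemize}
\item $4$ for the geometries $\Sp^4$, $\mathbb{CP}^2$, $\Sp^2\times\Sp^2$, $\Sp^3\times\E^1$, $\Sp^2\times\E^2$ and $\E^4$;
\item $11/3$ for $\Nil\times\E^1$;
\item $7/2$ for $\Nil^4$;
\item $3$ for $\Sol^4_{m,n}$, $\Sol^4_0$ and $\Sol^4_1$;
\item $2$ for $\Sp^2\times\hy^2$ and $\hy^2\times\E^2$;
\item $1$ for $\hy^3\times\E^1$ and $\SLt\times\E^1$;
\item $0$ for $\hy^4$, $\hy^2(\C)$ and $\hy^2\times\hy^2$.
\end{itemize}
\end{thm}

The value for $\Sol^4_1$ may be unexpected. Such a manifold is finitely covered by a bundle over the circle with Nil fibers, and the degree of a self-map comes entirely from the fiber. Still, the exponent is $3$ and not $8/3$.

The value $8/3$ is the first term of a sequence. Let $\Heis^{2m+1}$ be the Heisenberg group of dimension $2m+1$ with a left-invariant metric, so that $\Heis^3=\Nil$.

\begin{thm}\label{heis}
If $M$ is a closed orientable manifold covered isometrically by $\Heis^{2m+1}$, then
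$\alpha(M)=2(m+1)^2/(m+2)$.
\end{thm}

\subsection{Products, coverings and geometries}

Question 1.4 of \cite{DLWWW} asks whether, in all dimensions, the flexible exponent is
\begin{enumerate}[\quad\rm(1)]
\item additive under products;
\item the same for manifolds with a common finite cover;
\item the same for manifolds with the same homogeneous geometry;
\item monotone, meaning that $\alpha(M)\le\alpha(N)$ when $M$ maps to $N$ with non-zero degree.
\end{enumerate}
The answer to (1) is yes.

\begin{thm}\label{product}
For all closed orientable manifolds, $\alpha(M\times N)=\alpha(M)+\alpha(N)$.
\end{thm}

In particular, a product of inflexible manifolds is inflexible. This was left open by Crowley and L\"oh \cite{CL} and by Neofytidis \cite{Ne}, who proved special cases. Also, taking $N=S^1$ shows that Theorem \ref{main} contains the 3-dimensional table of \cite{DLWWW}.

The answer to (2) and (4) is no.

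\begin{thm}\label{cover}
There is a closed orientable $12$-manifold $M$ with $\pi_1(M)=\Z^5$ and a double cover $M'\to M$ such that $\alpha(M)\le7$ and $\alpha(M')\ge8$.
\end{thm}

The answer to (3) is also no, so a table like Theorem \ref{main} cannot exist in all dimensions.

\begin{thm}\label{geometry}
There is a $30$-dimensional solvable Lie group with a left-invariant metric that isometrically covers closed orientable manifolds $M_1$ and $M_2$ with
\[
\alpha(M_1)\le\tfrac{101}{6}<17\le\alpha(M_2).
\]
\end{thm}

By Theorem \ref{product}, products with tori give such examples in all larger dimensions.

\subsection{Volumes of skeleta}

The lower bound $8/3$ was obtained in \cite{DLWWW} from an explicit Legendrian map. We use instead a description of $\alpha(M)$ that holds for every $M$. Fix a smooth triangulation with skeleta $M^{(k)}$. For a Lipschitz self-map $f$, let $\vol_k(f)$ be the $k$-volume of $f|M^{(k)}$, counted with multiplicity, and put
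\[
v(f)=\max\bigl\{1,\ \vol_1(f),\ \vol_2(f)^{1/2},\dots,\vol_n(f)^{1/n}\bigr\}.
\]

\begin{thm}\label{volume}
The number $\alpha(M)$ is the least $\alpha\ge0$ for which there is a constant $C$ with $|\deg f|\le C\,v(f)^\alpha$ for all Lipschitz maps $f:M\to M$.
\end{thm}

The mechanism of the proof is to iterate a cellular map that is a similarity wherever it does not lower dimension. This mechanism is due to Wenger and Young \cite{WY2}, who used it to build H\"older maps into $\Heis^3$. A closely related construction for formal manifolds is in \cite{BGM}. Our second tool, Proposition \ref{transfer}, shows that on an aspherical manifold the efficient maps may be constructed in the universal cover, without equivariance.

\begin{rem}
We do not compute $\alpha(M)$ for all nilmanifolds, and we do not know the least dimensions in which (2), (3) and (4) fail.
\end{rem}

\section{The flexible exponent}

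From now on, maps between manifolds are Lipschitz. Such maps can be smoothed with arbitrarily small increase of the Lipschitz constant. The letter $C$ denotes a constant that may change from line to line.

\subsection{Bounding flexible exponents}

A self-map $f$ of non-zero degree has $\lip f\ge1$. For such a map, put
\[
\Lambda(f)=\inf\{(\lip g)^{1/j}\mid j\ge1,\ g\simeq f^j\}\le\lip f .
\]

\begin{lem}\label{power}
We have $|\deg f|\le\Lambda(f)^{\alpha(M)}$.
\end{lem}

\begin{proof}
If $g\simeq f^j$ and $a>\alpha(M)$, then $|\deg f|^{ij}=|\deg g^i|\le C(\lip g)^{ia}$. Take $ij$-th roots and let $i\to\infty$.
\end{proof}

To prove an upper bound $|\deg f|\le(\lip f)^a$, we may always replace $f$ by an iterate. Our upper bounds rest on a standard estimate, used in similar forms in \cite{BGM,DLWWW}.

\begin{lem}\label{eigen}
Let $f$ be an $L$-Lipschitz self-map of an $n$-manifold, of degree $d\neq0$. If $\mu$ is an eigenvalue of $f^*$ on $H^k(M;\C)$, then $|\mu|\le L^k$ and $|d|\le|\mu|L^{n-k}$.
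\end{lem}

\begin{proof}
Integrating fixed closed forms over fixed cycles shows that the matrix entries of $(f^j)^*$ on $H^k$ are $O(L^{jk})$. This gives the first inequality. The map $f^*$ multiplies the cup pairing by $d$. So $f^*$ is invertible and $d/\mu$ is an eigenvalue on $H^{n-k}$, which gives the second.
\end{proof}

\begin{lem}\label{lift}
Every finite cover of $M$ has a finite cover $M_0$ with $\alpha(M)\le\alpha(M_0)$.
\end{lem}

\begin{proof}
The intersection of all subgroups of index at most $r$ in $\pi_1(M)$ has finite index, and every endomorphism maps it into itself. So every self-map lifts to the corresponding cover, with the same degree and Lipschitz constant.
\end{proof}

\begin{lem}\label{poly}
Let $M$ be aspherical with $\pi_1(M)=\Delta\rtimes\Z^k$, where $k\ge0$ and $\Delta$ is a lattice in a simply connected nilpotent Lie group with Lie algebra $\n$. Suppose that the functionals $\log|\chi|$ span $\operatorname{Hom}(\Z^k,\R)$, as $\chi$ runs over the eigencharacters of $\Z^k$ on $\n/[\n,\n]$.

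Then every self-map of non-zero degree has an iterate $f$ such that $f_*$ preserves $\Delta$ and induces the identity on $\Z^k$. The restriction $f_*|\Delta$ defines an automorphism $\phi$ of $\n$, and $|\deg f|=|\det\phi|$.
\end{lem}

\begin{proof}
The image of $f_*$ has finite index. The group is torsion-free and polycyclic, so comparing Hirsch lengths shows that $f_*$ is injective. Hence $|\deg f|$ is the index of the image. The group $f_*(\Delta)$ is nilpotent and normal in a subgroup of finite index. Its elements therefore act unipotently on $\n/[\n,\n]$, and so lie in $\Delta$. The induced map of $\Z^k$ permutes the finite spanning set $\{\log|\chi|\}$, so it has finite order.
\end{proof}

\subsection{Products}

\begin{proof}[Proof of Theorem \ref{product}]
Use the product metric. If $0<a<\alpha(M)$, some self-map of $M$ has $|\deg f|>(\lip f)^a$. Its iterates provide, for every $L\ge1$, an $L$-Lipschitz map with $|\deg|\ge L^a/C$. For $a=0$ the identity does this. Taking products of such maps gives $\alpha(M\times N)\ge\alpha(M)+\alpha(N)$.

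Conversely, let $f$ be an $L$-Lipschitz self-map of $M\times N$ of degree $d\ne0$. Let $\omega_M,\omega_N$ be the pull-backs of the orientation classes of the factors. Since $f^*$ is invertible on rational cohomology, we can define
\[
u(j)=\bigl\langle (f^*)^j\omega_M\smile\omega_N,\,[M\times N]\bigr\rangle\qquad\text{for all }j\in\Z .
\]
Applying $(f^*)^j$ to the product that defines $u(-j)$ gives
\[
d^j\,u(-j)=\bigl\langle\omega_M\smile(f^*)^j\omega_N,\,[M\times N]\bigr\rangle .
\]
For $j\ge0$, the number $u(j)$ is, up to sign, the degree of the composition
\[
M\hookrightarrow M\times N\xrightarrow{\,f^j\,}M\times N\to M .
\]
Likewise $d^ju(-j)$ is, up to sign, the degree of the corresponding self-map of $N$. By Lemma \ref{power},
\[
|u(j)|\le L^{j\alpha(M)},\qquad |d^ju(-j)|\le L^{j\alpha(N)}\qquad(j\ge0).
\]
The Jordan form of $f^*$ gives polynomials $p_\mu$ with $u(j)=\sum_\mu p_\mu(j)\mu^j$ for all $j\in\Z$. Since $u(0)=\pm1$, some $p_\mu$ is non-zero. Then $\sum_{j\ge0}u(j)z^j$ has a pole at $1/\mu$, and $\sum_{j\ge0}d^ju(-j)z^j$ has a pole at $\mu/d$. Hence $|\mu|\le L^{\alpha(M)}$ and $|d/\mu|\le L^{\alpha(N)}$. Multiplying these gives $|d|\le L^{\alpha(M)+\alpha(N)}$.
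\end{proof}

\section{Lipschitz constants of iterates}

\subsection{From volumes to Lipschitz constants}

\begin{prop}\label{cubical}
For every triangulated manifold $M$ there is a constant $C_0$ with the following property. Every self-map $g$ is homotopic to a map $h$ such that, for some constant $C_h$,
\[
\lip(h^j)\le C_h\,(C_0v(g))^j\qquad\text{for all } j\ge1 .
\]
Moreover, let $\tilde g,\tilde h$ be lifts to the universal cover that are joined by the lifted homotopy. Then for every simplex $\sigma$, the set $\tilde h(\sigma)$ lies in the smallest subcomplex containing $\tilde g(\sigma)$.
\end{prop}

\begin{proof}
Put $v=v(g)$. We extend homotopies from a skeleton to all of $M$ \emph{by collars}. This means that on each further simplex, in order of dimension, we put the old map on a shrunken copy of the simplex and the homotopy of its boundary on the remaining collar. If the homotopy keeps $M^{(k-1)}$ inside $M^{(k-1)}$, this extension does not change $\vol_k$.

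\textbf{Step 1:} We make $g$ cellular with $\vol_k(g)\le Cv^k$ for all $k$, by the deformation of Federer and Fleming \cite{FF}.

Proceed downwards on $i=n,\dots,1$, and suppose that $g(M^{(k)})\subset M^{(k)}$ for $k\ge i$. Let $\tau$ be an $i$-simplex, and let $a$ range over a fixed ball in its interior. Almost every $a$ lies outside the compact set $g(M^{(i-1)})$. Radial projection from $a$ to $\partial\tau$ has derivative at most $C/|x-a|$ at $x$. For $k<i$, the average of $|x-a|^{-k}$ over $a$ is bounded independently of $x$. So we can choose $a$ in each $\tau$ such that the projection multiplies $\vol_k$ by at most $C$ for all $k<i$, and the straight-line homotopy on $M^{(i-1)}$ has $i$-volume at most $Cv^{i-1}$. Extend this homotopy by collars. Then $\vol_i$ grows by at most $Cv^{i-1}$, the higher volumes do not change, and $M^{(i-1)}$ now maps into itself.

\textbf{Step 2:} Fix bi-Lipschitz parametrizations $\chi_\sigma:I^k\to\sigma$ of the $k$-simplices by the unit cube. For a suitable $C_0$ and $\kappa=C_0v$, we deform $g$ to a cellular map $h$ with the following property:
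\begin{itemize}
\item[$(*)$] For each $k$-simplex $\sigma$ there are disjoint subcubes of side $1/\kappa$ in $I^k$. On each of them $h\chi_\sigma$ is a similarity onto $I^k$ followed by some $\chi_\tau$. The rest of $I^k$ is mapped into $M^{(k-1)}$.
\end{itemize}
Proceed upwards on $k$, working in the coordinates $\chi$. By the area formula, each $k$-simplex $\tau$ has an interior point $a_\tau$ with at most $Cv^k$ preimages in $\sigma$, at each of which $g|\sigma$ has an invertible derivative. Cutting off the error term makes $g|\sigma$ affine near these points and creates no new preimages. A small cube about $a_\tau$ then has as its preimage a disjoint union of at most $Cv^k$ parallelepipeds.

Compose $g|\sigma$ with the map of $M^{(k)}$ that fixes $M^{(k-1)}$, stretches each small cube over its $\tau$, and projects the rest of $\tau$ to $\partial\tau$. If $C_0$ is large, the interior of $I^k$ contains as many disjoint subcubes of side $1/\kappa$ as there are parallelepipeds. An isotopy of $I^k$ relative to the boundary carries the parallelepipeds to these subcubes, matching their parametrizations up to reflection. This gives $(*)$ on $\sigma$. The homotopy takes place in $M^{(k)}$ and is relative to $M^{(k-1)}$. Its extension by collars therefore leaves the map cellular and the higher volumes unchanged.

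No move in Steps 1 and 2 takes the image of a simplex out of the smallest subcomplex containing it, and the same is true in the universal cover. This proves the last assertion.

\textbf{Step 3:} Let $\ell_k(j)$ be the maximum of $\lip(h^j\chi_\sigma)$ over all $k$-simplices, so that $\ell_0(j)=0$. The subcubes in $(*)$ cut a segment of $I^k$ into finitely many pieces. Each piece either lies in a subcube or is mapped into $M^{(k-1)}$. Hence
\[
\ell_k(j+1)\le\max\Bigl\{\kappa\,\ell_k(j),\ C\lip(h)\max_{i<k}\ell_i(j)\Bigr\}.
\]
Induction on $k$ gives $\ell_k(j)\le C_h\kappa^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Let $\deg f\ne0$. Proposition \ref{cubical} gives $\Lambda(f)\le C_0v(f)$. By Lemma \ref{power}, $|\deg f|\le(C_0v(f))^{\alpha(M)}$. No smaller exponent works, because $v(f)\le C\lip f$.
\end{proof}

\subsection{Removing equivariance}

\begin{prop}\label{transfer}
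Let $M=\Gamma\backslash X$ be aspherical with universal cover $X$, and let $f$ be a self-map of non-zero degree with lift $\tilde f$. If $F:X\to X$ is Lipschitz and at bounded distance from $\tilde f$, then $\Lambda(f)\le\max\{1,\lip(F^j)\}^{1/j}$ for all $j\ge1$.
\end{prop}

\begin{proof}
The map $F^j$ is at bounded distance from $\tilde f^j$, and $\Lambda(f)^j\le\Lambda(f^j)$. So it suffices to prove $\Lambda(f)\le L$, where $L=\max\{1,\lip F\}$.

Define $\psi:\Gamma\to\Gamma$ by $\tilde f\gamma=\psi(\gamma)\tilde f$, and put $F_\gamma=\psi(\gamma)F\gamma^{-1}$. These maps are $L$-Lipschitz and at uniformly bounded distance from $\tilde f$. We shall glue the translates
\[
\psi^j(\gamma)F^j\gamma^{-1}=F_{\psi^{j-1}(\gamma)}\circ\dots\circ F_{\psi(\gamma)}\circ F_\gamma
\]
by changing one factor at a time.

Since $M$ is aspherical, the two projections $\Gamma\backslash(X\times X)\to M$ are homotopic. So there is a smooth equivariant map $c:X\times X\times[0,1]\to X$ with $c(y,y',0)=y$ and $c(y,y',1)=y'$. By cocompactness, on each set $\{d(y,y')\le R\}$ the derivative of $c$ and the distance from $c$ to $y$ are bounded.

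Cover $M$ by open balls $U_1,\dots,U_r$, with lifts $\tilde U_a$. Choose smooth functions $\beta_a:M\to[0,1]$ supported in $U_a$, such that at each point some $\beta_a$ equals $1$, and pull them back to $X$. For $x\in X$ over $U_a$, define $\gamma_a(x)$ by $x\in\gamma_a(x)\tilde U_a$. Fix $j$, and for $0\le i<j$ put
\[
\beta_{a,i}=\min\{1,\max\{0,j\beta_a-i\}\}.
\]
For $x\in X$ define maps $B^a_{i,x}:X\to X$ by $B^0_{i,x}=\tilde f$ and
\[
B^a_{i,x}(y)=c\bigl(B^{a-1}_{i,x}(y),\ F_{\psi^i(\gamma_a(x))}(y),\ \beta_{a,i}(x)\bigr).
\]
If $x$ does not lie over $U_a$, we read this as $B^a_{i,x}=B^{a-1}_{i,x}$. Write $B_{i,x}=B^r_{i,x}$. Then
\[
B_{i,\gamma x}\circ\psi^i(\gamma)=\psi^{i+1}(\gamma)\circ B_{i,x}.
\]
So $G_j(x)=B_{j-1,x}\circ\dots\circ B_{0,x}(x)$ is $\psi^j$-equivariant, and it descends to a map homotopic to $f^j$.

The point $B_{i,x}(y)$ is $C$-Lipschitz in $y$ and $Cj$-Lipschitz in $x$, with $C$ independent of $i$ and $j$. For fixed $x$ and $a$, at most one index $i$ has $0<\beta_{a,i}(x)<1$. Hence for all but $r$ indices $i$, the map $B_{i,x}$ is one of the $F_\gamma$ and is $L$-Lipschitz. Every partial composition is therefore $C^rL^j$-Lipschitz, and
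\[
\lip G_j\le C^rL^j(1+Cj^2).
\]
Take $j$-th roots and let $j\to\infty$.
\end{proof}

\section{Constructing self-maps of geometric manifolds}

We need three constructions that work for all lattices, with no passage to a finite cover.

\begin{lem}\label{scale}
Let $M=\Gamma\backslash X$, and let $A\cong\R^k$ be a Lie group of isometries of $X$ normalized by $\Gamma$. Suppose that $\Delta=\Gamma\cap A$ is a lattice in $A$, and that some crossed homomorphism $c:\Gamma\to A$ is the identity on $\Delta$. Then for all $t$ in an arithmetic progression, $M$ has a self-map $F_t$ with $\deg F_t=t^k$ and $\lip F_t\le Ct$. In particular $\alpha(M)\ge k$.
\end{lem}

\begin{proof}
A $\Q$-linear retraction $\R\to\Q$ gives an equivariant retraction $A=\Delta\otimes\R\to\Delta\otimes\Q$. Compose $c$ with it. Since $\Gamma$ is finitely generated, we now have $c(\Gamma)\subset\frac1q\Delta$ for some integer $q$.

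A partition of unity gives a smooth $u:X\to A$ with $u(\gamma x)=\gamma\cdot u(x)+c(\gamma)$. Replacing $u(x)$ by the average of $u(ax)-a$ over $a\in A/\Delta$, we also get $u(ax)=u(x)+a$. Let $F_t(x)$ be the image of $x$ under the isometry $(t-1)u(x)\in A$. Then $F_t(\gamma x)$ is the image of $\gamma F_t(x)$ under $(t-1)c(\gamma)$. So $F_t$ descends to $M$ when $t\equiv1\pmod q$.

For $w\in T_xX$, let $\Pi w$ be the value at $x$ of the Killing field $du(w)\in A$. Then $\Pi$ is a $\Gamma$-invariant field of projections of rank $k$, and so it is bounded. The derivative $dF_t$ is $1+(t-1)\Pi$ followed by an orientation-preserving isometry. Its Jacobian is $t^k$ and its norm is at most $Ct$.
\end{proof}

The next lemma is a fiberwise form of the usual construction of efficient self-maps of spheres \cite{Gr1}. Parallel copies of a graph are used in a similar way in \cite{LSW}.

\begin{lem}\label{bubble}
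Let $M=\Gamma\backslash(\Sp^m\times B)$, where the geometry is $\Sp^3\times\E^1$, $\Sp^2\times\E^2$ or $\Sp^2\times\hy^2$. For all large $t$ there is a $\Gamma$-equivariant map $g_t$, preserving each sphere $\Sp^m\times\{b\}$, such that $\lip g_t\le Ct$ and $|\deg g_t|\ge t^m/C$.
\end{lem}

\begin{proof}
Let $E\to M$ be the bundle tangent to the spheres. We first find a closed submanifold $\Sigma\subset M$, possibly non-orientable, and an isomorphism of its normal bundle $\nu$ with $E|\Sigma$, such that:
\begin{enumerate}[\quad(a)]
\item $\nu$ is the sum of a trivial bundle and a line bundle;
\item the preimage of $\Sigma$ has intersection number $p\ne0$ with $\Sp^m\times\{b\}$, where a point is counted with the sign of the determinant of $E\to\nu\cong E$.
\end{enumerate}

For $m=3$, take an embedded circle representing an element that translates $\E^1$. Both bundles are trivial over it. Each component of the preimage has intersection number $\pm1$. The sign is the same for all components, since $\Gamma$ permutes them transitively and preserves the local signs.

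For $m=2$, let $e$ be the Euler class of $E$, with coefficients twisted by $w_1(E)$. Represent its Poincar\'e dual by a surface $\Sigma$, made connected by adding tubes. Then $w_1(\nu)=w_1(E|\Sigma)=w_1(\Sigma)$. Both $\nu$ and $E|\Sigma$ have Euler number $\langle e^2,[M]\rangle=\langle p_1(E),[M]\rangle$. This vanishes because $E\oplus\R$ is flat. So both bundles are isomorphic to $\R\oplus\det\nu$, and $p=\pm\chi(S^2)=\pm2$.

By (a), a tubular neighborhood of $\Sigma$ is a disc bundle whose structure group is generated by one reflection. In the model disc choose $N\ge t^m/C$ disjoint balls of radius $1/t$ that are permuted by the reflection. They sweep out thinner tubes. On these tubes the rescaled normal coordinate is a $Ct$-Lipschitz section $\eta$ of $E$, with $|\eta|=1$ on the boundary. Define
\[
g_t(y,b)=\bigl(-\cos(\pi|\eta|)\,y+\sin(\pi|\eta|)\,\eta/|\eta|,\ b\bigr)
\]
on the thin tubes, and let $g_t$ be the identity elsewhere. Then $\lip g_t\le Ct$. On a sphere $\Sp^m\times\{b\}$, the points sent to their antipodes are the zeros of $\eta$. The Lefschetz formula therefore gives $|1-\deg g_t|=N|p|$.
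\end{proof}

The third construction concerns the following simply connected groups $G$.
\[
\begin{array}{l|l|l|l}
G&\text{basis}&\text{non-zero brackets}&\text{weights}\\ \hline
\Heis^{2m+1}&X_i,Y_i,Z&[X_i,Y_i]=Z&1,1,2\\
\Nil^4&S,Y,Z,W&[S,Y]=Z,\ [S,Z]=W&1,1,2,3\\
\Nil\times\E^1&X,Y,Z,U&[X,Y]=Z&2,2,4,3\\
\Sol^4_1&X,Y,Z,S&[X,Y]=Z,\ [S,X]=X,\ [S,Y]=-Y&1,1,2,0
\end{array}
\]
Let $\delta_t$ be the automorphism that multiplies a basis vector of weight $w$ by $t^w$. The isometry group of $\Sol_1^4$ is $\Sol^4_1\rtimes D_4$, where $D_4$ permutes $\pm X,\pm Y$ and acts on $Z$ and $S$ by signs. In the nilpotent cases the next lemma is essentially known; see \cite{DD,Co}.

\begin{lem}\label{dilate}
Every manifold with one of these geometries is homotopy equivalent to a quotient $\Gamma\backslash G$ with $\Gamma\subset G\rtimes F$, such that $\delta_t$ descends to $\Gamma\backslash G$ for all $t$ in an arithmetic progression. Here $F$ is a finite group of automorphisms that commute with all $\delta_t$, and $F=D_4$ when $G=\Sol^4_1$.
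\end{lem}

\begin{proof}
The fundamental group $\Gamma$ meets the nilradical $N$ of $G$ in a lattice $\Delta$, which defines rational forms $N_\Q$ and $\n_\Q$. We first arrange that $\Gamma\subset N_\Q\rtimes R$, where $R$ preserves the grading by weights and this grading is rational.

Suppose that $G=N$, and let $R=F=\Gamma/\Delta$. An extension of a finite group by $N_\Q$ splits, so $\Gamma$ embeds in $N_\Q\rtimes F$. For the first two groups, consider the derivations that induce the identity on $\n/[\n,\n]$. They form a non-empty rational affine space, in which $F$ has a rational fixed point by averaging. The eigenspaces of this fixed derivation give the grading. For $\Nil\times\E^1$, take $F$-invariant rational complements to $[\n,\n]$ in the center, and to the center in $\n$. In each case an automorphism of $G$ carries the grading to the one in the table.

Suppose that $G=\Sol^4_1$. Put $R=\R\rtimes D_4$, and write $\gamma=n_\gamma r_\gamma\in N\rtimes R$. Choose $\gamma_0\in\Gamma\cap G$ outside $N$. After conjugating by an element of $N$, we may assume that $n_{\gamma_0}$ is central. Then $V=\langle X,Y\rangle$ is the image of $\Ad\gamma_0-1$ on $\n$, so $V$ is rational. For any $\gamma$, the action of $r_\gamma$ on $V\oplus\R Z$ is the block diagonal part of the rational map $\Ad\gamma$. Hence $\Ad n_\gamma$ is rational, that is, $\log n_\gamma\in V_\Q\oplus\R Z$. Apply to the last coordinate a $\Q$-linear retraction of $\R Z$ onto its rational points. This defines a homomorphism $\Gamma\to N_\Q\rtimes R$ that fixes $\Delta$ and does not change $r_\gamma$. Its image is a cocompact lattice isomorphic to $\Gamma$.

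In both cases $\delta_t\gamma\delta_t^{-1}=\delta_t(n_\gamma)n_\gamma^{-1}\cdot\gamma$. The logarithm of $\delta_t(n_\gamma)n_\gamma^{-1}$ is a rational polynomial in $t$ that vanishes at $t=1$, and $\log\Delta$ contains a lattice of $\n_\Q$. Apply this to a finite generating set of $\Gamma$. We obtain an integer $q$ such that $\delta_t\Gamma\delta_t^{-1}\subset\Gamma$ whenever $t\equiv1\pmod q$.
\end{proof}

\section{Flexible exponent of geometric manifolds}

In this section we prove Theorems \ref{main} and \ref{heis}. We write $M=\Gamma\backslash X$, with $X$ the model space. For the groups of Lemma \ref{dilate} we use the quotient given there, with an $F$-invariant left-invariant metric.

\subsection{$\alpha(M)=4$ for the geometries of non-negative curvature}

Only the lower bound needs proof. For $\E^4$, apply Lemma \ref{scale} to the group of translations, taking for $c$ the translation part.

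Let $X=\Sp^m\times\E^k$ with $m\in\{2,3\}$ and $m+k=4$. The projection of $\Gamma$ to $\operatorname{Isom}\E^k$ has finite kernel and crystallographic image. So $\Gamma$ has a normal subgroup $\Delta_1\cong\Z^k$ of finite index that acts on $\E^k$ by translations. After replacing $\Delta_1$ by a multiple, the image of $\rho:\Delta_1\to O(m+1)$ has as its closure a torus $T$.

The group $\Gamma$ acts on the torus $\operatorname{Hom}(\Delta_1,T)$ and fixes $\rho$. Some multiple $q\rho$ lies in the identity component of the fixed subgroup. Hence $\rho|q\Delta_1$ extends to a continuous $\Gamma$-equivariant homomorphism $\R^k\to T$. Its graph $A$ satisfies the hypotheses of Lemma \ref{scale}, with $c$ the translation part on $\E^k$.

Average the function $u$ in the proof of that lemma over the spheres. Then $u\circ g_t=u$ for the map $g_t$ of Lemma \ref{bubble}, so $\Pi\circ dg_t$ is bounded independently of $t$. Thus $F_t\circ g_t$ is $Ct$-Lipschitz and $|\deg(F_t\circ g_t)|\ge t^4/C$.

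If $X$ is compact, then $\chi(M)\ge2$. So either $M=X$, or $X=\Sp^2\times\Sp^2$ and $|\Gamma|=2$. In the first case $M$ is formal and simply connected, and \cite{BGM} applies. In the second case $\Gamma\subset O(3)\times O(3)$, because an involution exchanging the factors has fixed points. On each factor, use the formula of Lemma \ref{bubble} on an invariant family of at least $t^2/C$ disjoint discs of radius $1/t$, with $\eta$ the rescaled outward radial field. The product of the two resulting maps is equivariant and $Ct$-Lipschitz, and it has $|\deg|\ge t^4/C$. \qed

\subsection{$\alpha(M)=2(m+1)^2/(m+2)$ for Heisenberg geometry}\label{sec:heis}

Triangulate $M$, and let $d_c$ be the Carnot--Carath\'eodory metric of $G=\Heis^{2m+1}$. It is $\Gamma$-invariant, and $\delta_t$ multiplies it by $t$. For $k\le m$, every Lipschitz map $S^{k-1}\to(G,d_c)$ has a Lipschitz extension to $D^k$; see Gromov \cite{Gr3} and Wenger--Young \cite{WY1}.

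Working simplex by simplex, we get an equivariant map $G\to G$ that is Lipschitz for the Riemannian metric, and Lipschitz into $(G,d_c)$ on each simplex of dimension at most $m$. It descends to a map $e\simeq\mathrm{id}_M$. Then $\vol_k(\delta_te)\le Ct^k$ for $k\le m$. For every $k$, the map $\delta_t$ multiplies $k$-volumes by at most $Ct^{k+1}$. Therefore
\[
v(\delta_te)\le Ct^{(m+2)/(m+1)},\qquad\deg(\delta_te)=t^{2m+2},
\]
and Theorem \ref{volume} gives the lower bound.

For the upper bounds in all three nilpotent cases, we may assume by Lemma \ref{lift} that $M$ is a nilmanifold. Let $f$ be $L$-Lipschitz of degree $d\ne0$, and let $\phi$ be as in Lemma \ref{poly}. By Nomizu's theorem \cite{No}, $f^*$ is the action of $\phi$ on $H^*(\n)$. To compute its eigenvalues, we may complexify and replace $\phi$ by its semisimple part. This has an eigenbasis with the brackets listed in the table. We shall use that a closed form which is non-zero on an abelian subalgebra is not exact.

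In the Heisenberg case, let $X_i,Y_i,Z$ have eigenvalues $a_i,b_i,c$, where $a_ib_i=c$. We may assume that $|a_i|\le|b_i|$. Then $|d|=|c|^{m+1}$. The class $X_1^*\wedge\dots\wedge X_m^*$ is non-zero, and its eigenvalue has modulus at most $|c|^{m/2}$. By Lemma \ref{eigen}, $|c|^{m+1}\le|c|^{m/2}L^{m+1}$. So $|d|\le L^{2(m+1)^2/(m+2)}$, and Theorem \ref{heis} is proved. \qed

\subsection{$\alpha(M)=7/2$ for $\Nil^4$-geometry}

Construct an equivariant map $e$ as follows. Send the edges to piecewise smooth curves tangent to $\langle S,Y\rangle$. If a triangle has boundary loop $\gamma$, fill it by the cone $(r,\theta)\mapsto\delta_r(\gamma(\theta))$, $0\le r\le1$, as in the usual bound for the Dehn function \cite{Pi}. Then extend over the other simplices.

Each tangent plane of the cone contains a vector of weight $1$, so $\delta_t$ multiplies its area by at most $Ct^{1+3}$. Also $\delta_t$ multiplies all $3$-volumes by at most $Ct^{1+2+3}$. Thus for $k=1,2,3,4$, the volumes $\vol_k(\delta_te)$ are at most $Ct$, $Ct^4$, $Ct^6$ and $Ct^7$. Hence $v(\delta_te)\le Ct^2$. The degree is $t^7$, so $\alpha(M)\ge7/2$.

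For the upper bound, let $S,Y,Z,W$ have eigenvalues $a,b,ab,a^2b$. The classes $S^*\wedge W^*$ and $Y^*\wedge Z^*\wedge W^*$ are non-zero. So $|a^3b|\le L^2$ and $|a^3b^3|\le L^3$, and
\[
|d|=|a^4b^3|=|a^3b|^{1/2}\,|a^3b^3|^{5/6}\le L^{7/2}.
\]
This proves $\alpha(M)=7/2$. \qed

\subsection{$\alpha(M)=3$ for $\Sol^4_{m,n}$, $\Sol^4_0$ and $\Sol^4_1$ geometries}\label{sec:sol}

In these geometries $\Gamma$ meets the nilradical in a lattice, and $\Gamma$ has a subgroup of finite index of the kind considered in Lemma \ref{poly}, with $k=1$. For the upper bound we may assume by Lemma \ref{lift} that $\Gamma$ itself is of this kind. Then an iterate of $f$ has eigenvalue $1$ on $H^1$, and Lemma \ref{eigen} gives $\alpha(M)\le3$.

For $\Sol^4_{m,n}$ and $\Sol^4_0$, the isometry group is a semidirect product whose normal factor is the nilradical $\R^3$. The $\R^3$-component is a crossed homomorphism, so Lemma \ref{scale} gives $\alpha(M)\ge3$.

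Now let $G=\Sol^4_1$. Let $\xi,\eta,\theta,ds$ be the left-invariant forms dual to $X,Y,Z,S$, where $s:G\to\R$ is the quotient homomorphism. We construct an equivariant map $e:G\to G$ and an equivariant vector field $uS$ along $e$, with $|u|\le1$. Both are Lipschitz and independent of $t$.

Send the edges to piecewise smooth curves on which $\theta=0$, and put $u=0$ there. Choose one triangle from each orbit. Divide it into three concentric annuli and a disc, and define $e$ and $u$ from the outside in:
\begin{enumerate}[\quad(i)]
\item On the first annulus $e$ is constant along radii, and $u$ goes from $0$ to $1$.
\item On the second, $u=1$ and $e$ slides the loop along the flow lines of $X$ into the subgroup $H$ with Lie algebra $\langle Y,Z,S\rangle$. This is possible because $G=H\exp(\R X)$.
\item On the third, $e$ is constant along radii, and $u$ goes from $1$ to $-1$.
\item On the disc, $u=-1$ and $e$ contracts the loop inside $H$.
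\end{enumerate}
So on triangles, almost everywhere,
\begin{equation}\label{support}
e^*(\xi\wedge\theta)=0\ \text{ unless } u=1,\qquad e^*(\eta\wedge\theta)=0\ \text{ unless } u=-1 .
\end{equation}
Extend $e$ and $uS$ over the other simplices, and define
\[
g_t(x)=\delta_t\Bigl(e(x)\exp\bigl(\tfrac13\log t\cdot u(x)S\bigr)\Bigr).
\]
This descends to a map homotopic to $\delta_t$, of degree $t^4$. In the frame $X,Y,Z,S$,
\[
dg_t=\diag\bigl(t^{1-u/3},\,t^{1+u/3},\,t^2,\,1\bigr)\circ\bigl(de+\tfrac13\log t\ du\otimes S\bigr).
\]
The second factor has norm at most $C\log t$, and its $X,Y,Z$-components are those of $de$.

On edges there is no $Z$-component, so $\vol_1(g_t)\le Ct$. On triangles, \eqref{support} shows that the components $X\wedge Z$ and $Y\wedge Z$ are multiplied by $t^{8/3}$ wherever they occur. The other components are multiplied by at most $t^2$. Finally, any product of three or four of the diagonal entries is at most $t^4$. Hence
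\begin{equation}\label{solest}
v(g_t)\le Ct^{4/3}\log t,\qquad |s\circ g_t-s|\le\tfrac13\log t+C .
\end{equation}
By Theorem \ref{volume}, $\alpha(M)\ge3$. \qed

\subsection{$\alpha(M)=11/3$ for $\Nil\times\E^1$-geometry}

We first record what Sections \ref{sec:heis} and \ref{sec:sol} give in the universal cover.

\begin{lem}\label{coarse}
Let $(G,\beta)$ be $(\Nil,\frac32)$ or $(\Sol_1^4,\frac43)$, and let $\epsilon>0$. For all large real $t$ there is a smooth map $F:G\to G$ at bounded distance from $\delta_t$ with $\lip F\le t^{\beta+\epsilon}$. For $\Sol^4_1$ we can also require that $|s\circ F-s|\le(\frac13+\epsilon)\log t$.
\end{lem}

\begin{proof}
Fix a quotient as in Lemma \ref{dilate} and a large $t_0$ in its progression. Apply Proposition \ref{cubical} to the map $\delta_{t_0}e$ of Section \ref{sec:heis}, or to the map $g_{t_0}$ of Section \ref{sec:sol}. We get a lift $\tilde h$ at bounded distance from $\delta_{t_0}$, with $\lip(\tilde h^j)\le C_ht_0^{(\beta+\epsilon/2)j}$. For $\Sol^4_1$, the last assertion of that proposition and \eqref{solest} give
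\[
|s\circ\tilde h-s|\le\tfrac13\log t_0+C\le(\tfrac13+\tfrac\epsilon2)\log t_0 .
\]
Write $t=t't_0^j$ with $1\le t'<t_0$. Let $F$ be the lift of a smoothing of $h^j$, followed by $\delta_{t'}$.
\end{proof}

On $\Nil\times\E^1$, the map $\delta_t$ has degree $t^{11}$. It is the product of $\delta_{t^2}$ on $\Nil$ with multiplication by $t^3$ on $\E^1$. Lemma \ref{coarse} and Proposition \ref{transfer} give $\Lambda(\delta_t)\le Ct^{3+2\epsilon}$. So $\alpha(M)\ge11/3$ by Lemma \ref{power}.

For the upper bound, let $X,Y,Z,U$ have eigenvalues $a,b,ab,c$. The classes $X^*\wedge Z^*$, $Y^*\wedge Z^*$ and $U^*$ give $|a^2b|\le L^2$, $|ab^2|\le L^2$ and $|c|\le L$. Hence $|d|=|a^2b^2c|\le L^{11/3}$. \qed

\subsection{$\alpha(M)=2$, $1$ or $0$ for the remaining geometries}

For $\hy^4$, $\hy^2(\C)$ and $\hy^2\times\hy^2$ the simplicial volume is positive \cite{Gr2,LS}. So $|\deg f|\le1$ and $\alpha(M)=0$.

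Let $X=\hy^k\times Y$ be $\hy^2\times\Sp^2$, $\hy^2\times\E^2$ or $\hy^3\times\E^1$. If $Y$ is Euclidean, then $\Gamma$ meets its translation group in a lattice, and the translation part is a crossed homomorphism. So Lemma \ref{scale} or Lemma \ref{bubble} gives $\alpha(M)\ge4-k$.

For the upper bound we may assume by Lemma \ref{lift} that $\Gamma$ preserves the orientation of $\hy^k$. The volume form of $\hy^k$ then gives a parallel form on $M$, and hence a non-zero class in $H^k(M;\R)$. This class is bounded, since geodesic simplices in $\hy^k$ have bounded volume. The bounded classes form an $f^*$-invariant subspace, on which $f^*$ does not increase the sup norm \cite{Gr2}. So $f^*$ has an eigenvalue of modulus at most $1$ on $H^k$, and Lemma \ref{eigen} gives $\alpha(M)\le4-k$.

Finally let $X=\SLt\times\E^1$. The translations along the fibers of $\SLt$ and along $\E^1$ form a group $\R^2$. The group $\Gamma$ meets it in a lattice and acts on it by matrices $\diag(\pm1,\pm1)$. There is an invariant rational line $A$ other than the fiber direction. Indeed, if $\Gamma$ acts by scalars then every line is invariant, and otherwise both axes are rational. Identify $A$ with the translations of $\E^1$ by projection, and let $c$ be the translation part. Lemma \ref{scale} gives $\alpha(M)\ge1$.

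For the upper bound we may assume that $M$ is a principal $T^2$-bundle over a hyperbolic surface, with Euler class $e\in\Z^2\setminus\{0\}$. The image of $f_*$ has finite index, so $f_*$ preserves the center $\Z^2$. Let $P$ be its matrix there. The induced self-map of the surface has image of finite index in $\pi_1$, so it has degree $\pm1$. Hence $Pe=\pm e$ and $|\deg f|=|\det P|$. Thus $f$ acts by $\pm\deg f$ on the line $\Q^2/\Q e\subset H_1(M;\Q)$, and $|\deg f|\le\lip f$. This completes the proof of Theorem \ref{main}. \qed

\section{Counterexamples}

\subsection{A double cover with larger exponent}

The example uses the fact that a Laurent polynomial ring has very few units but many invertible $2\times2$ matrices. A rigid module of rank one can therefore split when restricted to a subgroup of index two.

Let $\pi=\Z^5$, written multiplicatively, and let $x,y$ be two elements of a basis. Let $T_0$ be the $4$-skeleton of the torus $T^5$. Then $\pi_4(T_0)$ is the free $\Z\pi$-module on the attaching map $a$ of the top cell. Put $q=x^2-x+1$, let $b$ be the class of a new sphere $S^4$, and define
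\[
K=(T_0\vee S^4)\cup_{(y-1)a-qb}e^5 .
\]
Then $\chi(K)=1$. The only non-zero reduced homology group of $\tilde K$ is $H_4(\tilde K)=\pi_4(K)$. We identify it with the ideal $P=(q,y-1)\subset\Z\pi$ by $a\mapsto q$ and $b\mapsto y-1$.

Let $N$ be a smooth regular neighborhood of a $5$-dimensional simplicial model of $K$ in $\R^{13}$, and let $M=\partial N$. The pair $(N,M)$ is $7$-connected. So $M$ and $K$ have the same homology in degrees at most $6$, with any local coefficients. Moreover every self-map of $M$ induces a self-map of $K$. Primes will denote the double covers for the subgroup $\pi'$ in which the basis element $y$ is replaced by $y^2$.

Theorem \ref{cover} follows from Propositions \ref{rigid} and \ref{soft}.

\begin{prop}\label{rigid}
$\alpha(M)\le7$.
\end{prop}

\begin{proof}
Let $\deg f\ne0$, and let $\psi$ be the induced endomorphism of $\pi$. Its image has finite index $k$. The iterate $f^j$ lifts to a map of non-zero degree from $M$ onto a $k^j$-fold cover, so these covers have bounded Betti numbers. But the corresponding covers of $K$ have Euler characteristic $k^j$. Hence $k=1$, and $\psi$ is an automorphism.

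By Poincar\'e duality with coefficients in $\Q\pi$, the $\psi$-semilinear map $f_*:P\to P$ is rationally surjective. It has the form $p\mapsto u\psi(p)$, with $u$ in the field of fractions. The ideals $P\otimes\Q$ and $\psi(P)\otimes\Q$ both have greatest common divisor $1$. So $u$ is a unit of $\Q\pi$, say $u=cg$ with $c\in\Q$ and $g\in\pi$.

The transgression $H_5(\pi)\to H_0(\pi;P)$ is natural and sends a generator to the class of $a$. So $f_*a\equiv\pm a$ modulo $IP$, where $I$ is the augmentation ideal. Apply the augmentation. Since $q(1)=1$, we get $c=\pm1$. Thus $\psi(P)\subset P$, and equality holds because $\Z\pi$ is Noetherian. So $f_*$ is bijective on $P$, and $f$ induces a homotopy equivalence of $K$.

Let $\hat M$ and $\hat K$ be the covers for the subgroup of sixth powers. Consider a character of $\pi$ of order $6$ with $x\mapsto e^{2\pi i/6}$ and $y\mapsto1$. It kills the cellular boundary of $e^5$, so $H_5(\hat K;\C)\ne0$. The lift of $f$ acts by an automorphism on $H_5(\hat M;\Z)=H_5(\hat K;\Z)$, so it has an eigenvalue of modulus at most $1$ there. Lemma \ref{eigen} gives $|\deg f|\le(\lip f)^{12-5}$.
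\end{proof}

Let $T_0'$ be the $4$-skeleton of the standard torus with fundamental group $\pi'$. For $j=2,4$ put
\[
K_j=(T_0'\vee S^j\vee S^j)\cup_{(y^2-1)b'-qb''}e^{j+1},
\]
where $b',b''$ are the classes of the two spheres.

\begin{lem}\label{split}
$K'\simeq K_4$.
\end{lem}

\begin{proof}
The double cover of $T_0$ is a twice punctured torus up to homotopy. So the $4$-skeleton of $K'$ is equivalent to $T_0'\vee S^4\vee S^4\vee S^4$. Its $\pi_4$ has the $\Z\pi'$-basis $a',a,b,yb$, where $a'=a+ya$ generates $\pi_4(T_0')$. After a slide, the two $5$-cells are attached along
\[
r=a'-2a-qb\qquad\text{and}\qquad r+yr=(y^2-1)a-q(b+yb).
\]
Put $a''=a'-x(x-1)b=r+2a+b$. Then $a'',\ a,\ b+yb,\ r$ is another basis.

One $4$-cell of $T_0'$ occurs in $a'$ with coefficient $\pm(x-1)$. Altering the inclusion of $T_0'$ on this cell by $\mp xb$ gives a map that sends $a'$ to $a''$. So the new basis also comes from a wedge decomposition of the $4$-skeleton. In that decomposition the first $5$-cell cancels the sphere $r$, and what remains is $K_4$.
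\end{proof}

\begin{prop}\label{soft}
$\alpha(M')\ge8$.
\end{prop}

\begin{proof}
We first give $M'$ an action of a $2$-torus. In this proof, homology and cohomology have coefficients in $\Z\pi'$.

Let $Q$ be a regular neighborhood of $T_0'$ in $\R^{10}$. The pair $(Q,\partial Q)$ is $5$-connected and $\dim K_2=4$. So the retraction $K_2\to T_0'$ is homotopic in $Q$ to an embedding of a simplicial model of $K_2$ in $\partial Q$. Let $\partial_1Q$ be a regular neighborhood of the image in $\partial Q$, and let $\partial_2Q$ be the closure of its complement. Give $Q$ a corner between these two faces, and let $\rho_1,\rho_2\ge0$ be their defining functions. Put
\[
N''=\{(p,z,w)\in Q\times\C^2\mid |z|^2=\rho_1(p),\ |w|^2\le\rho_2(p)\},\qquad N_1=N''\cap\{w=0\}.
\]
Then $N''$ is a stably parallelizable compact $13$-manifold with boundary, and it deformation retracts to $N_1$. Its boundary is $Q\times S^1\times S^1$ with the $i$-th circle collapsed over $\partial_iQ$. Both $N''$ and $\partial N''$ have fundamental group $\pi'$.

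The manifold $N_1$ retracts onto $Q=\{z\ge0\}$, and
\[
H_i(N_1,Q)=H_{i-1}(Q,\partial_1Q)=H_{i-2}(K_2,T_0').
\]
This group vanishes for $i\ne4$. For $i=4$ it has generators $b',b''$ and the single relation $(y^2-1)b'=qb''$. By the Hurewicz and Whitehead theorems, the inclusion of $T_0'$ extends to a homotopy equivalence $K_4\to N_1$.

We now use Wall's classification of stable thickenings \cite{Wa1}. An $m$-dimensional thickening of a finite $k$-complex is a simple homotopy equivalence to a compact $m$-manifold whose boundary has the same fundamental group. For $m>2k$ and $m\ge6$, thickenings are classified up to diffeomorphism by their stable tangent bundles. Since $\operatorname{Wh}(\Z^5)=0$, Lemma \ref{split} shows that $N'\cong N''$. So we may identify $M'$ with $\partial N''$.

Let $A=\{w\ge0\}\cong N_1$ and $B=\{z\ge0\}$, as subsets of $M'$. By van Kampen's theorem, both $A$ and $A\cup B$ have fundamental group $\pi'$. Excision and duality give
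\begin{align*}
H_i(M',A)&=H_{i-1}(N_1,\partial N_1)=H^{12-i}(K_4)=0&&\text{for } i\le6,\\
H_i(M',A\cup B)&=H_{i-2}(Q,\partial Q)=H^{12-i}(T_0')=0&&\text{for } i\le7 .
\end{align*}
So these pairs are $6$-connected and $7$-connected. Hence the identity of $M'$ is homotopic to a Lipschitz map $e$ that sends the $6$-skeleton of a triangulation into $A$ and the $7$-skeleton into $A\cup B$.

For a positive integer $t$, let $f_t:M'\to M'$ multiply the argument of $z$ by $t$ and the argument of $w$ by $t^7$. Then $\deg f_t=t^8$. In every dimension, $f_t$ multiplies volumes by at most $t$ on $A$, by at most $t^7$ on $B$, and by at most $t^8$ everywhere. Therefore $v(f_te)\le Ct$, and Theorem \ref{volume} gives $\alpha(M')\ge8$.
\end{proof}

\subsection{One geometry with two exponents}

We construct two lattices for the same geometry. An automorphism that contracts certain directions is very efficient. It preserves the second lattice, which is built from $\Z[\sqrt2]$, while integrality forbids such a contraction for the first.

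Let $V,V',W,W'$ be copies of $\Z^2$. Put $Z=\wedge^2V$, $Z'=\wedge^2V'$ and $R=\operatorname{Hom}(V',W)$. Define a $2$-step nilpotent Lie ring of rank $14$,
\[
\mathfrak h=V\oplus Z\oplus V'\oplus Z'\oplus W\oplus W'\oplus R ,
\]
whose non-zero brackets are
\[
[v,\tilde v]=2\,v\wedge\tilde v,\qquad[v',\tilde v']=2\,v'\wedge\tilde v',\qquad[r,v']=2\,r(v').
\]
Let $J$ and $J'$ be the derivations that map $V$ identically to $W$ and $V'$ identically to $W'$, and that vanish on the other summands. A pair of invertible $2\times2$ matrices gives an automorphism $\rho(g,g')$. It acts by $g$ on $V$ and $W$, by $g'$ on $V'$ and $W'$, by the determinants on $Z$ and $Z'$, and by $r\mapsto grg'^{-1}$ on $R$. It commutes with $J$ and $J'$.

Let $\mathcal O_1=\Z\times\Z$ and $\mathcal O_2=\Z[\sqrt2]$, both embedded as lattices in the ring $\R\times\R$. A bar denotes the exchange of the two coordinates. Choose $A\in\mathrm{SL}_2(\mathcal O_i)$ as follows:
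\[
A=\left(\begin{pmatrix}2&1\\1&1\end{pmatrix},\begin{pmatrix}1&0\\0&1\end{pmatrix}\right)\quad(i=1),\qquad
A=\begin{pmatrix}1+\sqrt2&-1\\1&0\end{pmatrix}\quad(i=2).
\]
In both cases the first coordinate of $A$ is conjugate to $\diag(e^\ell,e^{-\ell})$ for some $\ell>0$, and the second is conjugate to a rotation.

With the product $x+y+\frac12[x,y]$, the set $\Delta_i=\mathfrak h\otimes\mathcal O_i$ is a lattice in the group $N$ with Lie algebra $\n=\mathfrak h\otimes(\R\times\R)$. Put $\Gamma_i=\Delta_i\rtimes\Z^2$, where the two generators act by
\[
\tau=\rho(A,1)(1+J),\qquad\tau'=\rho(1,\bar A)(1+J').
\]
From now on the letters $V,Z,\dots$ denote the real summands of $\n$. Subscripts refer to the two factors of $\R\times\R$, so that $V=V_1\oplus V_2$.

Let $D$ and $D'$ be the derivations obtained through $\rho$ from $\diag(1,-1)$ on $V_1$ and on $V_2'$. Put $G=N\rtimes\R^2$, where $(s,s')$ acts by $\exp(s(D+J)+s'(D'+J'))$. Through $\rho$, the rotations of $V_2$ and $V_1'$ give a compact group $T$ of automorphisms of $G$. Fix a $T$-invariant left-invariant metric on $G$.

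\begin{lem}
Both $\Gamma_1$ and $\Gamma_2$ act freely, properly and cocompactly on $G$ by orientation-preserving isometries.
\end{lem}

\begin{proof}
Conjugate by a real automorphism $\rho(g,g')$ that puts $A$ and $\bar A$ in normal form. Then conjugate by the automorphism that multiplies $W,W',R$ by $\ell$ and fixes the other summands. Now $\tau\in\exp(\ell(D+J))T$ and $\tau'\in\exp(\ell(D'+J'))T$. This embeds the torsion-free group $\Gamma_i$ in the connected group $G\rtimes T$. The image meets $N$ in a lattice, and the quotient maps isomorphically onto $\ell\Z^2\subset\R^2$.
\end{proof}

Put $M_i=\Gamma_i\backslash G$. Theorem \ref{geometry} follows from the next two propositions.

\begin{prop}
$\alpha(M_1)\le101/6$.
\end{prop}

\begin{proof}
Let $f$ be $L$-Lipschitz of non-zero degree. By Lemma \ref{poly}, we may assume that $|\deg f|=|\det\phi|$, where $\phi$ is an automorphism of $\n$ that maps $\Delta_1$ into itself and commutes with $\tau,\tau'$ up to inner automorphisms.

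Let $\z=Z\oplus Z'\oplus W\oplus W'$ be the center. On $\n/[\n,\n]$, the map $\phi$ commutes with the unipotent part of $\tau'$, and hence with $J'$. So $\phi$ preserves $\mathfrak p=V\oplus R\oplus\z$, the preimage of the kernel of $J'$. It therefore preserves the center $R\oplus\z$ of $\mathfrak p$, and also
\[
Z=[\mathfrak p,\mathfrak p],\qquad W=[R\oplus\z,\n],\qquad V\oplus\z=\{x\mid[x,\n]\subset Z\}.
\]
Let $g$ and $g'$ be the induced maps on $V=(V\oplus\z)/\z$ and $V'=\n/\mathfrak p$. They commute with $A$ and $\bar A$ respectively, so $g=g_1\oplus g_2$ and $g'=g_1'\oplus g_2'$.

We claim that $\phi$ agrees with $\rho(g,g')$ on the remaining subquotients. For $Z$ and $Z'=[\n,\n]/(Z\oplus W)$ this follows from the brackets. For $W'=\z/[\n,\n]$ it follows by commuting with $J'$. Inner automorphisms act trivially on $(V\oplus\z)/Z$, so $\phi$ commutes there with $\tau$ and with $J$; this gives the claim for $W$. The bracket $R\times V'\to W$ then gives it for $R=(R\oplus\z)/\z$.

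Put $d_i=|\det g_i|$ and $d_i'=|\det g_i'|$. The determinant of $\phi$ on $R_i$ is $(d_i/d_i')^2$. It is a non-zero integer, because $\phi$ maps a lattice of $R_i$ into itself. Multiplying the determinants on all the subquotients, we obtain
\[
|\deg f|=d_1^5\,d_1'\,d_2^5\,d_2',\qquad d_2'\le d_2 .
\]

The Heisenberg lattice in $V_2\oplus Z_2$ is a retract of $\Gamma_1$. Compose $f^j$ with fixed maps realizing the inclusion and the retraction. This gives a $CL^j$-Lipschitz self-map of a Nil $3$-manifold, of degree $d_2^{2j}$. By Theorem \ref{heis} and Lemma \ref{power}, $d_2\le L^{4/3}$. The same argument for $V_1'\oplus Z_1'$ gives $d_1'\le L^{4/3}$.

Let $H$ be the Heisenberg lattice in $V_1\oplus Z_1$. Then $\Gamma_1$ maps onto $H\rtimes\Z$, the fundamental group of an orientable bundle over the circle. The fiber of this bundle is non-zero in real homology. The composition of the inclusion of $H$, the map $f_*^j$ and this projection sends $H$ to a subgroup of index $d_1^{2j}$ in $H$. Integrating a closed $3$-form gives $d_1^{2j}\le CL^{3j}$, so $d_1\le L^{3/2}$. Altogether,
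\[
|\deg f|\le d_1^5\,d_1'\,d_2^6\le L^{15/2+4/3+8}=L^{101/6}.\qedhere
\]
\end{proof}

\begin{prop}
$\alpha(M_2)\ge17$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$. Let $\omega=3+2\sqrt2$, a unit with $\bar\omega=\omega^{-1}$. For a large integer $k$, put
\[
L=\omega^{24k},\qquad m=\lfloor\omega^{17k}\rfloor,\qquad\lambda=m\omega^k\in\mathcal O_2 .
\]
The coordinates of $\lambda$ are $t_1=m\omega^k\le L^{3/4}$ and $t_2=m\omega^{-k}\le L^{2/3}$. Since $\lambda/\bar\lambda=\omega^{2k}$ lies in $\mathcal O_2$, the automorphism $\rho(\lambda,\bar\lambda)$ maps $\Delta_2$ into itself. Extend it by the identity on $\R^2$ to an automorphism $\Phi$ of $G$. It commutes with $T$, and it descends to a self-map $f$ of $M_2$ of degree $m^{24}\ge L^{17}/2$.

The subspace $\mathfrak a=W\oplus W'\oplus R$ is an ideal in the Lie algebra of $G$. The quotient group and the induced automorphism are
\[
G_0=\Sol^4_1\times\Nil\times\Nil\times\Sol^4_1,\qquad\Phi_0=\delta_{t_1}\times\delta_{t_2}\times\delta_{t_2}\times\delta_{t_1},
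\]
where the four factors contain $V_1,V_2,V_1',V_2'$ respectively. Lemma \ref{coarse} gives a smooth map $F_0(x)=\Phi_0(x)u_0(x)$ of $G_0$, with $u_0$ bounded, such that
\[
\lip F_0\le L^{1+\epsilon},\qquad|s\circ u_0|,\ |s'\circ u_0|\le(\tfrac14+\epsilon)\log L .
\]
The derivative of $u_0$ is bounded, because those of $F_0$ and $\Phi_0$ are. Let $u:G\to G$ be the composition of the projection to $G_0$, the map $u_0$ and a smooth section $G_0\to G$. Put $F(x)=\Phi(x)u(x)$. This map is at bounded distance from $\Phi$, and in left-invariant frames
\[
dF=\Ad(u^{-1})\circ\Phi_*+u^{-1}du .
\]

This matrix is bounded, and it preserves $W\oplus W'$ and $\mathfrak a$. So it is block triangular with three diagonal blocks. On the quotient by $\mathfrak a$, the block is $dF_0$. On $W\oplus W'$ and on $R$, the blocks are $\exp(-sD-s'D')\Phi_*$, where $s,s'$ are evaluated at $u$. There $\Phi_*$ is diagonal, with entries $t_1$, $t_2$ and $L^{\pm1/12}$, all at most $L^{3/4}$. On each of the summands $W_i,W_i',R_i$, at most one of $D,D'$ is non-zero, and its eigenvalues are $\pm1$.

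Hence, in the standard bases, all three diagonal blocks have norm at most $L^{1+\epsilon}$. Multiplying block triangular matrices gives $\lip(F^j)\le Cj^2L^{(1+\epsilon)j}$, with $C$ independent of $j$. By Proposition \ref{transfer}, $\Lambda(f)\le L^{1+\epsilon}$. Lemma \ref{power} now gives $L^{17}/2\le L^{(1+\epsilon)\alpha(M_2)}$. Let $k\to\infty$ and then $\epsilon\to0$.
\end{proof}

\end{document}
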